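\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Oe}{{\Omega_\eps}}
\newcommand{\Ce}{\mathcal C_\eps}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hd}{\mathcal H^2}
\newcommand{\M}{\mathbf M}\newcommand{\B}{\mathbf B}
\newcommand{\fa}{\mathfrak a}\newcommand{\fd}{\mathfrak d}\newcommand{\ft}{\mathfrak t}
\newcommand{\vu}{\bm u}\newcommand{\vv}{\bm v}\newcommand{\vw}{\bm w}\newcommand{\vz}{\bm z}
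\newcommand{\vb}{\bm b}\newcommand{\vf}{\bm f}\newcommand{\vg}{\bm g}\newcommand{\vk}{\bm k}
\newcommand{\vn}{\bm n}\newcommand{\ve}{\bm e}\newcommand{\vy}{\bm y}
\newcommand{\vF}{\bm F}\newcommand{\vU}{\bm U}\newcommand{\vX}{\bm X}\newcommand{\vN}{\bm N}
\newcommand{\vpsi}{\bm\psi}\newcommand{\vxi}{\bm\xi}\newcommand{\vtau}{\bm\tau}
\newcommand{\bG}{{\bar\Gamma}}
\newcommand{\ls}{\lesssim}
\allowdisplaybreaks

\title{\Large\bfseries Sharp-interface homogenization of the Navier--Stokes--Cahn--Hilliard system in perforated domains: the Muskat and Brinkman laws and a capillary threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
We study two immiscible fluids with different viscosities and surface tension, flowing past a three-dimensional periodic array of star-shaped no-slip obstacles of size $\eps^\alpha$ and spacing $\eps$. The pore-scale model is the Navier--Stokes--Cahn--Hilliard (NSCH) system, with vanishing mobility and an interface that may be arbitrarily thin compared with the obstacles. The limit is the Muskat problem with surface tension for $2<\alpha<3$, a two-phase Navier--Stokes--Brinkman free boundary problem for $\alpha=3$, and two-phase Navier--Stokes flow for $\alpha>3$. For data of bounded energy we prove subsequential convergence to dissipative solutions on every time interval. For well-prepared data we prove convergence to the classical solution as long as it exists. The threshold $\alpha=2$ has no single-phase counterpart, and it is sharp: for $1<\alpha<2$ the obstacles can pin the interface and the Muskat law fails. The main tool is a Hardy--Pohozaev inequality that prevents interfacial energy from concentrating in the Stokes layers of the obstacles.
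\end{abstract}
\noindent\textbf{Keywords.} Homogenization; Two-phase flow; Muskat problem; Brinkman law; Sharp-interface limit; Pinning.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 35B27, 76M50, 76S05, 35R35, 76D45.

\section{Introduction}
This paper derives effective free boundary problems for two immiscible fluids in a dilute porous medium. The fluid region $\Oe$ is the unit torus $\Omega=\mathbb T^3$ minus an $\eps$-periodic array of obstacles of size $a=\beta\eps^\alpha$, $\alpha>1$. The velocity, pressure, phase field and chemical potential solve
\begin{equation}\label{micro}
\left\{\begin{aligned}
\omega^2\big(\partial_t\vu_\eps+\Div(\vu_\eps\otimes\vu_\eps)\big)-\omega\Div(2\nu(\phi_\eps)D\vu_\eps)+\nabla p_\eps&=\vf-\phi_\eps(\nabla\mu_\eps-\vg),\\
\Div\vu_\eps&=0,\\
\partial_t\phi_\eps+\Div(\phi_\eps\vu_\eps)&=m\Div(\nabla\mu_\eps-\vg),\\
\mu_\eps&=-\delta\Delta\phi_\eps+\delta^{-1}F'(\phi_\eps).
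\end{aligned}\right.
\end{equation}
Here $D$ is the symmetric gradient, $\delta=\delta_\eps$ the interface thickness, $m=m_\eps$ the mobility, $\vf$ a driving force and $\vg$ a buoyancy field. The factor $\omega=\min\{1,\eps^{3-\alpha}\}$ comes from measuring velocity in units of $\omega$ and time in units of $1/\omega$, as is usual in the Darcy regime.

For one fluid, Allaire \cite{All} obtained Darcy's law for $1<\alpha<3$, Brinkman's law for $\alpha=3$, and unchanged equations for $\alpha>3$; see \cite{FNN} for the evolutionary critical case. For two fluids, the classical macroscopic model is that of Muskat \cite{Mus}. It imposes Darcy's law in each phase, with the viscosity of that phase. Surface tension is included through the Young--Laplace condition on the interface. The question is whether such laws follow from the pore-scale equations.

Phase-field models have been upscaled by asymptotic expansions \cite{SPPK,MK} and by two-scale convergence \cite{BM}. In the dilute setting, Lu, Pan and Wang \cite{LPW} treated $\alpha>3$, and Pan and Wang \cite{PW} identified the phase-dependent Brinkman term at $\alpha=3$. In \cite{BM,LPW,PW} the thickness $\delta$ is fixed. The interface is then much wider than the distance between obstacles, and the limit is again a diffuse model. Without obstacles, Abels and Lengeler \cite{AL}, building on Chen \cite{Chen}, obtained varifold solutions as $\delta\to0$. Fischer and Hensel \cite{FH} proved weak--strong uniqueness for two-phase Navier--Stokes flow; see \cite{AFM} for a related Allen--Cahn approximation.

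We treat the opposite ordering $\delta\le a\ll\eps$, with no lower bound on $\delta$. Thus the interface is sharp on the scale of one obstacle and may form contact lines on it. We obtain the sharp-interface version of Allaire's three laws for all $\alpha>2$, and show that it is false for $\alpha<2$. To our knowledge, this is the first rigorous pore-scale derivation of the Muskat problem with surface tension and viscosity contrast, and of the corresponding Brinkman problem.

\paragraph{Key innovations and difficulties.}
The method of \cite{PW} rests on strong $H^1$ convergence of the viscosity. Here the limit viscosity is discontinuous. Moreover, a droplet of size $a$ on every obstacle would alter the viscosity in every Stokes layer, at the vanishing energy cost $a^2\eps^{-3}$. The obstacles also exert capillary forces on the interface. Proposition~\ref{hardy} controls both effects by one weighted estimate. It follows from a Pohozaev identity whose boundary term has a sign for star-shaped obstacles. The resulting error is essentially $a/\eps^2$, which is the force that one lattice plane can exert per unit area.

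To reach classical solutions we use the relative energy of \cite{FH}. In the Muskat regime this is not sufficient, because the tangential velocity jumps across the interface. We therefore build solenoidal test fields supported in a single rough phase, by superposing closed curves, and insert them in the microscopic equation.

\paragraph{Outline of the paper.}
Section~\ref{s2} states the results. Section~\ref{s3} contains the uniform estimates and the Hardy--Pohozaev inequality. Section~\ref{s4} identifies the drag. Section~\ref{s5} identifies the capillary stress and passes to the limit. Section~\ref{s6} proves convergence to classical solutions, and Section~\ref{s7} constructs the pinned states.

\section{Preliminaries and main results}\label{s2}
\subsection{Geometry and function spaces}
Fix $T,\beta>0$ and let $1/\eps\in\mathbb N$. Let $K\subset B(0,1/8)$ be the closure of a smooth domain containing the origin, with outward normal $\vN$. We assume that for some $c_0\in[0,1]$,
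\begin{equation}\label{star}
y\cdot\vN(y)\ge c_0|y|\qquad(y\in\partial K).
\end{equation}
Put $x_k=\eps k$ and $\Oe=\Omega\setminus\bigcup_k(x_k+aK)$. Let $Q_k$ be the fluid part of the cube of side $\eps$ centered at $x_k$, and let $\varrho(x)=\min_k|x-x_k|$. We write $A\ls B$ if $A\le CB$ with $C$ independent of $\eps,\delta,m$. Thus $a\ls\varrho\le\eps$ in $\Oe$.

The space $\mathcal V_\eps$ consists of the solenoidal fields in $H^1(\Omega;\R^3)$ that vanish on the obstacles. Functions on $\Oe$ are extended by zero, but $\nabla\phi_\eps$, $\nabla\mu_\eps$ and all energy densities are taken in $\Oe$. We omit the volume, surface and time elements from integrals. Finally, $J_h$ is spatial mollification by an even nonnegative kernel supported in $B(0,h)$.

\subsection{Microscopic model and constitutive assumptions}
The viscosity $\nu$ is Lipschitz and lies between two positive constants. We set $\nu_\pm=\nu(\pm1)$ and
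\[
F(s)=\tfrac14(s^2-1)^2,\qquad q=\sqrt{2F},\qquad\Psi(s)=\int_0^sq,\qquad\sigma=\Psi(1)-\Psi(-1).
\]
The fields $\vf,\vg$ are smooth on $[0,T]\times\Omega$. With $\vn$ the outward normal of $\Oe$, the boundary conditions are
\begin{equation}\label{bc}
\vu_\eps=0,\qquad(\nabla\mu_\eps-\vg)\cdot\vn=0,\qquad\delta\partial_{\vn}\phi_\eps+\gamma'(\phi_\eps)=0.
\end{equation}
The wall energy $\gamma$ is bounded, $\gamma'$ is bounded and Lipschitz, and $|\gamma'|\le c_0q$. For example, $\gamma'=-\cos\theta_0\,q\mathbf 1_{[-1,1]}$ gives the contact angle $\theta_0$. The assumptions cover balls with any contact angle, and all star-shaped obstacles with $\gamma=0$.

Define the energy density, the discrepancy and the total energy by
\begin{gather*}
e=\frac\delta2|\nabla\phi_\eps|^2+\frac{F(\phi_\eps)}\delta,\qquad
\fd=\frac\delta2|\nabla\phi_\eps|^2-\frac{F(\phi_\eps)}\delta,\\
\mathcal E_\eps=\frac{\omega^2}2\|\vu_\eps\|_2^2+\int_\Oe e+\int_{\partial\Oe}\gamma(\phi_\eps),
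\end{gather*}
and put $\fa_\eps(\vw,\vz)=\omega\int_\Oe2\nu(\phi_\eps)D\vw:D\vz$.

\begin{definition}[Finite-energy weak solution]
Such a solution consists of $\vu_\eps\in C_w([0,T];L^2)\cap L^2(0,T;\mathcal V_\eps)$, $\phi_\eps\in C_w([0,T];H^1(\Oe))$ and $\mu_\eps\in L^2(0,T;H^1(\Oe))$. They satisfy \eqref{micro}, \eqref{bc} weakly, with test fields in $\mathcal V_\eps$ and scalar tests in $H^1(\Oe)$, and for almost every $t$,
\begin{equation}\label{en}
\mathcal E_\eps(t)+\int_0^t\big(\fa_\eps(\vu_\eps,\vu_\eps)+m\|\nabla\mu_\eps\|_2^2\big)\le\mathcal E_\eps(0)+\int_0^t\!\!\int_\Oe\big((\vf+\phi_\eps\vg)\cdot\vu_\eps+m\vg\cdot\nabla\mu_\eps\big).
\end{equation}
\end{definition}
These solutions are obtained by the Galerkin method as in \cite[Appendix A]{PW}, the wall energy being a compact perturbation. The convergence theorems apply to all of them. Elliptic regularity gives $\phi_\eps(t)\in H^2(\Oe)$ for almost every $t$.

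\subsection{Stokes capacity and the sharp-interface limit}
Let $\bm h^i$ be the decaying solution of the unit-viscosity Stokes system in $\R^3\setminus K$ with $\bm h^i=\ve_i$ on $\partial K$. The matrix $\M_{ij}=\int_{\R^3\setminus K}2D\bm h^i:D\bm h^j$ is symmetric and positive definite. Set
\[
(\iota,\B)=(0,\beta\M)\ \text{ if }\alpha<3,\qquad(1,\beta\M)\ \text{ if }\alpha=3,\qquad(1,0)\ \text{ if }\alpha>3.
\]
In the effective problem, a surface $\bG(t)$ separates phases $\Omega^\pm(t)$, and its normal $\bar\vn$ points into $\Omega^+$. Brackets denote the value in $\Omega^+$ minus the value in $\Omega^-$. The equations are
\begin{equation}\label{limit}
\left\{\begin{aligned}
&\iota\big(\partial_t\vv+\vv\cdot\nabla\vv-\nu_\pm\Delta\vv\big)+\nu_\pm\B\vv+\nabla p=\vf\pm\vg,\quad\Div\vv=0&&\text{in }\Omega^\pm(t),\\
&\iota[\vv]=0,\quad[\vv]\cdot\bar\vn=0,\quad[2\iota\nu D\vv-p\mathsf I]\bar\vn=\sigma(\Div_\bG\bar\vn)\bar\vn&&\text{on }\bG(t),
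\end{aligned}\right.
\end{equation}
and $\bG$ moves with normal velocity $\vv\cdot\bar\vn$. For $\iota=0$ this is the Muskat problem. A \emph{classical solution} consists of a smooth family of closed embedded surfaces $\bG(t)$, $t\in[0,T]$, and of $\vv,p$ smooth up to the interface on each side. See \cite{PS} for the local theory of problems of this type.

For $\chi\in BV(\Omega;\{0,1\})$ we write $\nabla\chi=\vn\,\Hd\llcorner\Gamma$, where $\Gamma$ is the reduced boundary. We put $\phi=2\chi-1$, $\vF=\vf+\phi\vg$ and
\[
\fa_\chi(\vw,\vz)=\int_\Omega\nu(\phi)\big(2\iota D\vw:D\vz+\B\vw\cdot\vz\big).
\]
To continue past singularities we use a variant of the varifold solutions of \cite{Ab}.

\begin{definition}[Dissipative solution]\label{diss}
Let $\chi\in C([0,T];L^2)$ be bounded in $BV(\Omega;\{0,1\})$. Let $\vu\in L^2_tL^2_x$ be solenoidal, with $\iota\vu\in L^\infty_tL^2_x\cap L^2_tH^1_x$. The pair is a dissipative solution of \eqref{limit} with data $(\chi^0,\iota\vu^0,\mathcal E^0)$ if $\partial_t\chi+\Div(\chi\vu)=0$, $\chi(0)=\chi^0$, and the following holds. There are $0\le\mathcal D\in L^\infty(0,T)$ and a matrix-valued measure $\mathcal R$ on $(0,T)\times\Omega$, with $|\mathcal R|(I\times\Omega)\le5\int_I\mathcal D$ for all intervals $I$, such that for every solenoidal $\vpsi\in W^{1,\infty}(0,T;C^2)$ and almost every $t$,
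\begin{gather}
\begin{aligned}
&\iota\Big(\int_\Omega(\vu\cdot\vpsi)(t)-\int_\Omega\vu^0\cdot\vpsi(0)-\int_0^t\!\!\int_\Omega\vu\cdot(\partial_t\vpsi+\vu\cdot\nabla\vpsi)\Big)+\int_0^t\fa_\chi(\vu,\vpsi)\\
&\qquad=\int_0^t\!\!\int_\Omega\vF\cdot\vpsi+\sigma\int_0^t\!\!\int_\Gamma\vn\otimes\vn:\nabla\vpsi+\int_{(0,t)\times\Omega}\nabla\vpsi:\mathrm d\mathcal R,
\end{aligned}\label{mom}\\
\frac\iota2\|\vu(t)\|_2^2+\sigma\Hd(\Gamma(t))+\mathcal D(t)+\int_0^t\fa_\chi(\vu,\vu)\le\mathcal E^0+\int_0^t\!\!\int_\Omega\vF\cdot\vu.\label{limen}
\end{gather}
\end{definition}

We assume, for some $\kappa>0$, that
\begin{equation}\label{par}
0<\delta\le a,\qquad\eps^\kappa\le m\to0,
\end{equation}
and that the initial data satisfy
\begin{equation}\label{data}
\phi_\eps(0)\to2\chi^0-1\text{ in }L^2,\quad0<\int_\Omega\chi^0<1,\quad\iota\vu_\eps(0)\rightharpoonup\iota\vu^0\text{ in }L^2,\quad\mathcal E_\eps(0)\to\mathcal E^0<\infty.
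\end{equation}
The data are \emph{well prepared} if $\mathcal E^0=\frac\iota2\|\vu^0\|_2^2+\sigma|\nabla\chi^0|(\Omega)$.

\begin{theorem}[Global sharp-interface homogenization]\label{A}
Let $\alpha>2$ and $\kappa<\alpha-1$, and assume \eqref{par}, \eqref{data}. Every sequence of finite-energy weak solutions with $\eps\to0$ has a subsequence such that
\[
\phi_\eps\to2\chi-1\ \text{ in }C([0,T];L^2(\Omega)),\qquad\vu_\eps\rightharpoonup\vu\ \text{ in }L^2_tL^2_x,
\]
where $(\chi,\vu)$ is a dissipative solution of \eqref{limit}. For $\alpha\ge3$ the velocities converge strongly. The defect $\mathcal D$ is the weak-$*$ limit of $\int_\Oe e-\sigma\Hd(\Gamma)$.
\end{theorem}

\begin{theorem}[Convergence to the classical solution]\label{Bthm}
In addition, let the data be well prepared, and let $\kappa<(3-\alpha)/4$ if $\alpha<3$. Suppose that \eqref{limit} has a classical solution on $[0,T]$ with these data. Then the whole family converges:
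\[
\phi_\eps\to\mathbf 1_{\Omega^+}-\mathbf 1_{\Omega^-}\ \text{ in }C([0,T];L^2(\Omega)),\qquad\vu_\eps\to\vv\ \text{ in }L^2((0,T')\times\Omega)\ \text{ for all }T'<T.
\]
Moreover $\mathcal D=0$ and $\mathcal R=0$.
\end{theorem}

Neither theorem restricts the viscosity contrast, the size of the data or $T$. The contact angle does not appear in the limit.

\subsection{The capillary threshold}
\begin{theorem}[Pinning]\label{C}
Let $1<\alpha<2$, let $K$ be a ball centered at the origin, and let $1/\eps$ be even. Take $\gamma=0$, $\vf=0$, $\vg=-\nabla\cos(2\pi x_3)$ and $\chi^0=\mathbf 1_{\{0<x_3<1/2\}}$. For small $\eps$ there is $\delta_0(\eps)>0$ such that, for any $\delta\le\delta_0(\eps)$ and any $m>0$, there are stationary finite-energy weak solutions with
\[
\vu_\eps=0,\qquad\phi_\eps\to2\chi^0-1\text{ in }L^2,\qquad\mathcal E_\eps\to2\sigma.
\]
These data are well prepared, but the limit $(\chi^0,0)$ is not a dissipative solution of the Muskat problem.
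\end{theorem}

\begin{remark}
The classical Muskat solution with datum $\chi^0$ is a slab translating at nonzero speed. Hence both convergence theorems fail for $\alpha<2$. We do not settle the endpoint $\alpha=2$, and we do not claim that the restrictions on $\kappa$ are optimal.
\end{remark}

\section{Uniform estimates and compactness of the phase}\label{s3}
The hypotheses of Theorem~\ref{A} are in force until the end of Section~\ref{s6}.

\subsection{Energy estimates}
Solenoidal fields satisfy $\|\nabla\vw\|_2^2=2\|D\vw\|_2^2$. For $\alpha<3$, the Poincar\'e inequality in perforated domains \cite{All} reads
\begin{equation}\label{poinc}
\|\vw\|_2^2\ls\omega\|\nabla\vw\|_2^2\qquad(\vw\in\mathcal V_\eps).
\end{equation}
Also $\|\phi_\eps\|_4^4\ls1+\delta\int e$. Hence \eqref{en} and Gronwall's lemma give, in every regime,
\begin{equation}\label{bounds}
\sup_t\Big(\omega^2\|\vu_\eps\|_2^2+\int_\Oe e\Big)+\int_0^T\big(\|\vu_\eps\|_2^2+\omega\|\nabla\vu_\eps\|_2^2+m\|\nabla\mu_\eps\|_2^2\big)\ls1.
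\end{equation}
We shall use the elementary inequalities
\begin{equation}\label{MM}
|\nabla\Psi(\phi_\eps)|\le e,\qquad|s-s'|^2\ls|\Psi(s)-\Psi(s')|\quad(s,s'\in\R).
\end{equation}
Let $\Psi_\eps$ be the zero extension of $\Psi(\max\{-1,\min\{1,\phi_\eps\}\})$. The obstacles have total surface area $O(a^2\eps^{-3})=o(1)$. Therefore
\begin{equation}\label{BV}
|\nabla\Psi_\eps|(\Omega)\le\int_\Oe e+o(1),\qquad\|\phi_\eps-J_h\phi_\eps\|_2^2\ls h+\delta.
\end{equation}

For time regularity we follow \cite{Chen}. On $\Omega$, $\partial_t\phi_\eps$ is the divergence of a field bounded in $L^2_tL^{4/3}_x$. Testing with $J_hJ_h(\phi_\eps(t)-\phi_\eps(t'))$ gives $\|J_h(\phi_\eps(t)-\phi_\eps(t'))\|_2^2\ls h^{-1}|t-t'|^{1/2}$. The choice $h=|t-t'|^{1/4}$ yields
\begin{equation}\label{holder}
\|\phi_\eps(t)-\phi_\eps(t')\|_2^2\ls|t-t'|^{1/4}+\delta.
\end{equation}
By the Arzel\`a--Ascoli argument, along a subsequence $\phi_\eps\to\phi=2\chi-1$ in $C([0,T];L^2)$, with $\chi$ bounded in $BV(\Omega;\{0,1\})$. We may also assume $\vu_\eps\rightharpoonup\vu$. Since $m\nabla\mu_\eps\to0$ in $L^2_tL^2_x$, we obtain $\partial_t\chi+\Div(\chi\vu)=0$. By Helly's theorem, we may assume that
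\begin{equation}\label{Lam}
\Lambda(t)=\lim_{\eps\to0}\int_0^t\|\vu_\eps-\vu\|_2^2
\end{equation}
exists for every $t$.

In the rest of this section we fix a time and write $\phi,\mu$ for $\phi_\eps,\mu_\eps$.

\subsection{The discrepancy}
The next lemma is an interior version of \cite[Theorem 3.6]{Chen}.

\begin{lemma}\label{disc}
For every $\eta>0$ there are $L\ge1$ and $C_\eta$ such that, for concentric balls $B_\rho\subset B_{2\rho}\subset\Oe$ with $\rho\ge L\delta$,
\[
\int_{B_\rho}\fd_+\le\eta\int_{B_{2\rho}}e+C_\eta\delta\int_{B_{2\rho}}\mu^2.
\]
\end{lemma}
\begin{proof}
By scaling take $\delta=1$, and let $\eta<1/3$. Put $G(s)=s\max\{s^2-1,-\eta\}$. Then $F'G\ge G^2$, while $G'\ge1$ if $s^2>1-\eta$ and $G'=-\eta$ otherwise. Test the equation for $\mu$ with $\zeta^2G(\phi)$, where $\zeta$ is a cutoff between the two balls. Young's inequality gives
\[
\int_{B_\rho\cap\{\phi^2\ge1-\eta\}}|\nabla\phi|^2\le(\eta+C\rho^{-2})\int_{B_{2\rho}}|\nabla\phi|^2+\int_{B_{2\rho}}\mu^2.
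\]
Cover the rest of $B_\rho$ by balls $B_1(y)$, with $1$-separated centers $y\in B_\rho$ at which $\phi(y)^2<1-\eta$. Testing with $\zeta^4\phi$ and using the quartic term gives, at any center $y'$,
\begin{equation}\label{cacc}
\int_{B_1(y')}(|\nabla\phi|^2+\phi^4)\ls1+\int_{B_2(y')}\mu^2.
\end{equation}
If $\int_{B_L(y)}\mu^2>1/L$, this implies $\int_{B_1(y)}\fd_+\ls L\int_{B_L(y)}\mu^2$.

Otherwise, \eqref{cacc} and interior regularity bound $\phi$ in $H^2$, and so in $C^{1/2}$, on all unit balls in $B_{L/2}(y)$. The bound does not depend on large $L$. In particular $\int_{B_1(y)}e\ge c(\eta)>0$. As $L\to\infty$, any sequence of such functions has a subsequence converging in $H^1_{\rm loc}$ to a bounded entire solution of $\Delta\phi=F'(\phi)$. Such solutions satisfy Modica's inequality $\frac12|\nabla\phi|^2\le F(\phi)$ \cite{Mo1}. Thus $\int_{B_1(y)}\fd_+\le\eta c(\eta)\le\eta\int_{B_1(y)}e$ once $L$ is large. Sum over $y$ and rename $\eta$.
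\end{proof}

\subsection{A Hardy--Pohozaev inequality}
The capillary stress $\mathsf T=e\mathsf I-\delta\nabla\phi\otimes\nabla\phi$ belongs to $W^{1,1}(\Oe)$, and
\begin{equation}\label{stress}
\Div\mathsf T=\mu\nabla\phi.
\end{equation}
Let $Q_k'=Q_k\cap\{\varrho>\eps/8\}$. Define $c_k$ by $\Psi(c_k)=\fint_{Q_k'}\Psi(\phi)$, and let $c_\eps$ equal $c_k$ on the $k$th cube.

\begin{proposition}\label{hardy}
Let $1<s<2$. For small $\eps$ and every cell,
\[
\int_{Q_k}\Big(\frac e{\varrho^s}+\frac{|\phi-c_k|^2}{\varrho^{1+s}}\Big)\le\frac{C_s}{\eps^s}\int_{Q_k}\big(e+\eps\mu^2+\eps^3|\nabla\mu|^2\big).
\]
\end{proposition}
\begin{proof}
Take $x_k=0$ and drop the index. Put $\Sigma=a\partial K$, $Y=\int_Qe\varrho^{-s}$ and $Z=\int_Q(|\nabla\mu|^2+\eps^{-2}\mu^2)$. Let $\zeta$ be a standard cutoff between $B_{\eps/8}$ and $B_{\eps/4}$.

\emph{Step 1: Hardy inequalities.} By \eqref{star}, the measure $\mathfrak m=\mathrm dx\llcorner Q+(x\cdot\vN)\Hd\llcorner\Sigma$ is nonnegative. Let $0\le z\in W^{1,1}(Q)$ and $0\le r<2$. Since $\Div(x\varrho^{-1-r})=(2-r)\varrho^{-1-r}$, the divergence theorem for $\zeta zx\varrho^{-1-r}$ gives
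\[
\int z\varrho^{-1-r}\,\mathrm d\mathfrak m\ls\int_Q|\nabla z|\varrho^{-r}+\eps^{-1-r}\int_{Q'}z.
\]
First take $z=|\Psi(\phi)-\Psi(c)|$, and use \eqref{MM} and Poincar\'e's inequality on $Q'$. Then take $z=\mu^2$, $r=1$, and use Young's inequality. We get
\begin{equation}\label{H}
\int|\phi-c|^2\varrho^{-1-r}\,\mathrm d\mathfrak m\ls\int_Qe\varrho^{-r},\qquad\int\mu^2\varrho^{-2}\,\mathrm d\mathfrak m\ls Z.
\end{equation}
It therefore suffices to estimate $Y$.

\emph{Step 2: the Pohozaev identity.} Let $\eta$ be small, let $L$ be given by Lemma~\ref{disc}, and put $b=4La$, $\varrho_b=\max\{\varrho,b\}$ and $\vX=\zeta x\varrho_b^{-s}$. By \eqref{stress},
\begin{equation}\label{poh}
\int_Q\mathsf T:\nabla\vX+\int_\Sigma\mathsf T\vN\cdot\vX=\int_Q(\phi-c)\Div(\mu\vX)+\int_\Sigma(\phi-c)\mu\vX\cdot\vN.
\end{equation}
We have $|\vX|+\varrho|\nabla\vX|\ls\varrho^{1-s}$ and $\varrho^{2-2s}\le\eps^{3-s}\varrho^{-1-s}$. By \eqref{H} and Cauchy--Schwarz, the right-hand side is at most $C(\eps^{3-s}YZ)^{1/2}$.

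The boundary term on the left is nonnegative. Indeed, put $P=\sqrt\delta|\nabla_\Sigma\phi|$ and $W=q(\phi)/\sqrt\delta$. By \eqref{bc}, $\sqrt\delta|\partial_{\vN}\phi|\le c_0W$. By \eqref{star}, $\vX\cdot\vN\ge c_0|\vX|$, so the tangential part of $\vX$ has length at most $(1-c_0^2)^{1/2}|\vX|$. Hence
\[
\mathsf T\vN\cdot\vX\ge c_0|\vX|\Big(\tfrac12P^2+\tfrac12(1-c_0^2)W^2-(1-c_0^2)^{1/2}PW\Big)\ge0.
\]

\emph{Step 3: the bulk term.} For $\varrho<b$ we have $\mathsf T:\nabla\vX=b^{-s}\operatorname{tr}\mathsf T\ge b^{-s}e$. For $b<\varrho<\eps/8$,
\[
\mathsf T:\nabla\vX=\varrho^{-s}\big((2-s)e-\fd+s\delta|\partial_\varrho\phi|^2\big).
\]
Cover this annulus by balls $B(y,|y|/4)$, centered in it, whose doubles have bounded overlap. Their radii are at least $La\ge L\delta$. Lemma~\ref{disc} gives
\[
\int_{b<\varrho<\eps/8}\fd_+\varrho^{-s}\le C\eta\int_Qe\varrho_b^{-s}+C_\eta\delta\int_Q\mu^2\varrho^{-s},
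\]
with $C$ absolute. By \eqref{H} and $\delta\le\eps$, the last term is $O(\eps^{3-s}Z)$. Fix $\eta$ with $C\eta<(2-s)/2$ and absorb the first term. Now $L$ is fixed, so $\varrho_b\ls\varrho$ on $Q$. The region $Q'$ contributes $O(\eps^{-s}\int_Qe)$. Thus \eqref{poh} yields
\[
Y\ls\eps^{-s}\int_Qe+\eps^{3-s}Z+(\eps^{3-s}YZ)^{1/2},
\]
and Young's inequality completes the proof.
\end{proof}

The case $r=0$ of \eqref{H} gives $\|\phi-c_\eps\|_{L^2(\Oe)}^2\ls\eps$. Hence $c_\eps\to2\chi-1$ in $L^2_tL^2_x$.

\subsection{The mean chemical potential and the layer energy}
The quantity that controls the Stokes layers is
\[
\Pi_\eps=\int_\Oe\Big(\frac a{\varrho^2}\,e+\frac{a^2}{\varrho^4}|\phi-c_\eps|^2\Big).
\]
Since $\alpha>2$ and $\kappa<\alpha-1$, we can fix $s<2$ with $\mathfrak p:=\alpha(s-1)-s>\max\{0,\kappa-1\}$. Proposition~\ref{hardy} and $a\ls\varrho$ give
\begin{equation}\label{Pi}
\Pi_\eps\ls\eps^{\mathfrak p}\big(1+\eps\|\mu\|_{H^1(\Oe)}^2\big).
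\end{equation}

\begin{lemma}\label{layer}
For small $\eps$, $\|\mu\|_{H^1(\Oe)}\ls1+\|\nabla\mu\|_2$. Consequently
\[
\int_0^T\big(\Pi_\eps+\delta\|\mu\|_2^2\big)\to0.
\]
\end{lemma}
\begin{proof}
Let $\bar\mu=\fint_\Oe\mu$. Local extension into the obstacles gives $\|\mu-\bar\mu\|_{L^2(\Oe)}\ls\|\nabla\mu\|_2$, as in \cite[Lemma 2.1]{PW}. Following \cite{Chen}, put $\vX_0=\nabla\Delta^{-1}(J_h\phi-\int_\Omega\phi)$. By \eqref{BV}, \eqref{data} and conservation of mass, we can fix $h$ so that $\int\phi\Div\vX_0\ge c>0$ and $\|\vX_0\|_{C^1}\ls1$.

Choose solenoidal $\bm j^i\in C_c^\infty(B_2)$ equal to $\ve_i$ on $B_1$. For $a\le b\le\lambda_0\eps$, set
\[
\vX=\vX_0-\sum_{k,i}X_{0,i}\,\bm j^i\big((x-x_k)/b\big).
\]
This field vanishes on the obstacles. Both $\vX$ and $\Div\vX$ are bounded, and $\vX=\vX_0$ where $\varrho>2b$. Hence $\int\phi\Div\vX\ge c/2$ if $\lambda_0$ is a small constant. The identity $\int\mathsf T:\nabla\vX=\int\phi\Div(\mu\vX)$ gives
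\[
|\bar\mu|\ls1+\|\nabla\mu\|_2+b^{-1}\int_{\varrho<2b}e.
\]
Suppose that $|\bar\mu|\ge C_1(1+\|\nabla\mu\|_2)$ with $C_1$ large. The choice $b=\lambda_0\eps$ gives $\eps|\bar\mu|\ls1$. The choice $b=a$ and \eqref{Pi} then give $|\bar\mu|\ls\eps^{1+\mathfrak p}\bar\mu^2\ls\eps^{\mathfrak p}|\bar\mu|$, which is impossible for small $\eps$.

By \eqref{bounds}, the integral in the statement is therefore $O(\eps^{\mathfrak p}+\eps^{\mathfrak p+1-\kappa}+\eps^{\alpha-\kappa})$.
\end{proof}

\section{Solenoidal correctors and weighted capacity}\label{s4}
From now on $\phi=2\chi-1$ again denotes the limit. Cut off $\bm h^i((x-x_k)/a)$ in the shell $\eps/8<|x-x_k|<\eps/4$ and repair its divergence there. This gives solenoidal Lipschitz fields $\bm H_k^i$, equal to $\ve_i$ on the $k$th obstacle and supported in $B(x_k,\eps/4)$. There are also fields $\bm G_k^i$, supported in the shell, such that
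\begin{equation}\label{Hk}
\begin{gathered}
|\bm H_k^i|+\varrho|\nabla\bm H_k^i|\ls a/\varrho,\qquad|\bm G_k^i|\ls a\eps^{-3},\qquad\int\bm G_k^i=-a\M\ve_i,\\
\int2D\vw:D\bm H_k^i=\int\bm G_k^i\cdot\vw\qquad(\vw\in\mathcal V_\eps).
\end{gathered}
\end{equation}
This is \cite[Lemma 4.2]{PW}, whose proof uses only $a/\eps\to0$.

For a smooth solenoidal $\vpsi$, let
\[
\bm A_k(x_k+y)=\int_0^1r\big(\vpsi(x_k+ry)-\vpsi(x_k)\big)\times y\,\mathrm dr.
\]
Then $\curl\bm A_k=\vpsi-\vpsi(x_k)$. Let $\zeta_k$ be a cutoff between $B(x_k,a/2)$ and $B(x_k,a)$. The field $\bm Z_k=\curl(\zeta_k\bm A_k)$ satisfies $|\bm Z_k|/a+|\nabla\bm Z_k|\ls\|\nabla\vpsi\|_\infty$. Define
\[
\Ce\vpsi=\vpsi-\sum_{k,i}\psi_i(x_k)\bm H_k^i-\sum_k\bm Z_k\in\mathcal V_\eps.
\]
We allow test fields that depend on $\eps$, subject to
\begin{equation}\label{adm}
\|\vpsi\|_\infty+\omega^{1/2}\|\nabla\vpsi\|_\infty\ls1.
\end{equation}
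Since $\eps\omega^{-1/2}\to0$, the difference $\bm r=\Ce\vpsi-\vpsi$ then satisfies
\begin{equation}\label{rem}
|\nabla\bm r|\ls a\varrho^{-2},\qquad\|\bm r\|_\infty\ls1,\qquad\|\bm r\|_2\ls a/\eps,\qquad\omega\|\nabla\bm r\|_2^2\ls1.
\end{equation}

\begin{proposition}[Capacity limit with discontinuous viscosity]\label{cap}
Let $\vpsi_\eps(t)$ be solenoidal and satisfy \eqref{adm} uniformly in time. Let $\vw_\eps\in L^2(0,T;\mathcal V_\eps)$, with $\vw_\eps$ and $\omega^{1/2}\nabla\vw_\eps$ bounded in $L^2_tL^2_x$. Then
\[
\int_0^T\Big|\fa_\eps(\vw_\eps,\Ce\vpsi_\eps-\vpsi_\eps)-\int_\Omega\nu(\phi)\B\vpsi_\eps\cdot\vw_\eps\Big|\to0.
\]
\end{proposition}
\begin{proof}
By \eqref{rem}, replacing $\nu(\phi_\eps)$ by $\nu(c_\eps)$ in the first term costs at most $C\omega\|\nabla\vw_\eps\|_2\Pi_\eps^{1/2}$. This tends to zero in $L^1(0,T)$ by Lemma~\ref{layer}. The fields $\bm Z_k$ contribute at most $C\omega^{1/2}\|\nabla\vw_\eps\|_2(a/\eps)^{3/2}$. By \eqref{Hk} and Poincar\'e's inequality on each cube, what remains equals
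\[
\frac{\omega a}{\eps^3}\int_\Omega\nu(c_\eps)\M\vpsi_\eps\cdot\vw_\eps+O\big(\eps\|\nabla\vw_\eps\|_2+\eps\|\nabla\vpsi_\eps\|_\infty\|\vw_\eps\|_2\big).
\]
To conclude, use $\eps\omega^{-1/2}\to0$, $\omega a\eps^{-3}\M\to\B$, and $\nu(c_\eps)\to\nu(\phi)$ in $L^2_tL^2_x$.
\end{proof}

In particular, if $\vw_\eps\rightharpoonup\vw$ and $\vpsi$ is fixed, then
\begin{equation}\label{mixed}
\int_0^t\fa_\eps(\vw_\eps,\Ce\vpsi)\to\int_0^t\fa_\chi(\vw,\vpsi).
\end{equation}
Apply this to $\vw_\eps=\vu_\eps$ and to $\vw_\eps=\Ce\vpsi$ in the identity
\[
\fa_\eps(\vu_\eps,\vu_\eps)=\fa_\eps(\vu_\eps-\Ce\vpsi,\vu_\eps-\Ce\vpsi)+2\fa_\eps(\vu_\eps,\Ce\vpsi)-\fa_\eps(\Ce\vpsi,\Ce\vpsi).
\]
The first term on the right is nonnegative, and \eqref{poinc} bounds it below when $\alpha<3$. Letting $\vpsi\to\vu$, we obtain, for some $c_1>0$ and all $t$,
\begin{equation}\label{lsc}
\liminf_{\eps\to0}\int_0^t\fa_\eps(\vu_\eps,\vu_\eps)\ge\int_0^t\fa_\chi(\vu,\vu)+c_1(1-\iota)\Lambda(t).
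\end{equation}

\section{The capillary stress and the coupled limit}\label{s5}
\subsection{Identification of the capillary stress}
Along a subsequence, $e\rightharpoonup\mathfrak e$ and $\delta\nabla\phi_\eps\otimes\nabla\phi_\eps\rightharpoonup\mathsf A$ as measures on $[0,T]\times\Omega$. Put $\mathfrak s=\sigma|\nabla\chi|\,\mathrm dt$. By lower semicontinuity, $\mathfrak e\ge\mathfrak s$. The time marginal of $\mathfrak e-\mathfrak s$ has a bounded density $\mathcal D$.

\begin{lemma}\label{cstress}
The measure $\mathcal R=\mathsf A-(\vn\otimes\vn)\mathfrak s$ satisfies $|\mathcal R|\le5(\mathfrak e-\mathfrak s)$.
\end{lemma}
\begin{proof}
First, $\fd_+\to0$ in $L^1_tL^1_x$. To see this, apply Lemma~\ref{disc} on balls of radius $La$ covering $\{\varrho>4La\}$. The remaining region carries energy $O(L^2a\Pi_\eps)$. Use Lemma~\ref{layer} and let $\eta\to0$.

Next we show that $\operatorname{tr}\mathsf A\ge\mathfrak s$. On $(-1,1)$, let $Z$ be $\int_0^s1/q$ truncated at the levels $\pm M$. The function $G=qZ\mathbf 1_{(-1,1)}$ is Lipschitz. Test the equation for $\mu_\eps$ with $\zeta G(\phi_\eps)$, where $\zeta(t,x)\ge0$ is smooth. The term with $\mu_\eps$ is $O(\delta^{1/2}\|\mu_\eps\|_{L^2_tL^2_x})$. The term with $\nabla\zeta$ is $O(\delta^{1/2})$, and the boundary term is $O(a^2\eps^{-3})$. Since $F'=qq'$, we are left with
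\[
\iint_{|\phi_\eps|<1}\zeta\big(\delta|\nabla\phi_\eps|^2(qZ')(\phi_\eps)+2e\,(q'Z)(\phi_\eps)\big)\to0.
\]
Here $qZ'\le1$, $q'Z\le0$ and $e\ge q(\phi_\eps)|\nabla\phi_\eps|$. Let $\Theta'=-2qq'Z\mathbf 1_{(-1,1)}$. Then
\[
\liminf\iint\zeta\delta|\nabla\phi_\eps|^2\ge\liminf\iint\zeta|\nabla\Theta(\phi_\eps)|\ge\big(\Theta(1)-\Theta(-1)\big)\iint\zeta|\nabla\chi|.
\]
As $M\to\infty$, $\Theta(1)-\Theta(-1)=\int_{-1}^1q^2Z'\to\sigma$. This proves the claim.

Finally, put $j=q(\phi_\eps)|\nabla\phi_\eps|\mathbf 1_{\{|\phi_\eps|<1\}}$ and $\vn_\eps=\nabla\phi_\eps/|\nabla\phi_\eps|$. Then $j\vn_\eps\rightharpoonup\vn\mathfrak s$, and every limit of $j$ lies between $\mathfrak s$ and $\mathfrak e$. We have
\[
\big|\delta|\nabla\phi_\eps|^2-j\big|\le2\fd_++(e-\delta|\nabla\phi_\eps|^2)+(e-j).
\]
So $\mathsf A$ differs by at most $2(\mathfrak e-\mathfrak s)$ from a limit $\mathsf A'$ of $j\vn_\eps\otimes\vn_\eps$. For a continuous field $\vy$ with $|\vy|\le1$, write
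\[
\vn_\eps\otimes\vn_\eps=(\vn_\eps-\vy)\otimes(\vn_\eps-\vy)+\vy\otimes\vn_\eps+\vn_\eps\otimes\vy-\vy\otimes\vy,
\]
and use $|\vn_\eps-\vy|^2\le2(1-\vy\cdot\vn_\eps)$. Let $\eps\to0$, and then $\vy\to\vn$ in $L^1(\mathfrak s)$. This gives $|\mathsf A'-(\vn\otimes\vn)\mathfrak s|\le3(\mathfrak e-\mathfrak s)$.
\end{proof}

\subsection{Homogenization process}
\begin{proof}[Proof of Theorem~\ref{A}]
Test the momentum equation with $\Ce\vpsi$. By \eqref{stress} and \eqref{rem},
\[
-\int_\Oe\phi_\eps\nabla\mu_\eps\cdot\Ce\vpsi=\int_\Oe\delta\nabla\phi_\eps\otimes\nabla\phi_\eps:\nabla\Ce\vpsi=\int_\Oe\delta\nabla\phi_\eps\otimes\nabla\phi_\eps:\nabla\vpsi+O(\Pi_\eps).
\]
Lemmas~\ref{layer} and~\ref{cstress} identify the limit of this term. The viscous term converges by \eqref{mixed}, and the force term by \eqref{rem}.

If $\alpha<3$, the terms coming from the time derivative are $O(\omega)$. The convective term $\omega^2\iint(\vu_\eps\cdot\nabla\vu_\eps)\cdot\Ce\vpsi$ is $O(\omega^{3/2})$.

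If $\alpha\ge3$ and $\vpsi$ is independent of time, the equation bounds $\int\vu_\eps\cdot\Ce\vpsi$ in $W^{1,1}(0,T)$. By \eqref{rem}, every Fourier coefficient of $\vu_\eps$ is then relatively compact in $L^2(0,T)$. Together with the $L^2_tH^1_x$ bound, this gives $\vu_\eps\to\vu$ in $L^2_tL^2_x$. The convective term converges because $\Ce\vpsi\to\vpsi$ in $L^\infty_tL^3_x$.

This proves \eqref{mom} in all cases. Finally, integrate \eqref{en} against a nonnegative function of $t$, and use \eqref{lsc} and Fatou's lemma. The wall energy is $O(a^2\eps^{-3})$, and $m\nabla\mu_\eps\to0$. We obtain \eqref{limen}, even with $c_1(1-\iota)\Lambda(t)$ added to its left-hand side.
\end{proof}

\section{Convergence to classical solutions}\label{s6}
We prove Theorem~\ref{Bthm} by identifying every subsequential limit. The error functional, its interpretation by slicing, and the idea of correcting $\vv$ for the viscosity jump are due to Fischer and Hensel \cite{FH}.

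\subsection{The interface error}
Let $\bar\chi=\mathbf 1_{\Omega^+}$. Extend the one-sided fields $\vv^\pm,p^\pm$ smoothly to $[0,T]\times\Omega$. Let $d$ be the signed distance to $\bG(t)$, positive in $\Omega^+$. Fix a small $r_0$ such that $\mathcal N=\{|d|<4r_0\}$ has uniformly smooth normal coordinates $y+s\bar\vn(y)$, and let $\pr$ be the projection onto $\bG$.

Put $\vxi=\eta(d)\nabla d$, where $\eta\in C_c^\infty(-r_0,r_0)$ is even, $\eta(0)=1$ and $0\le\eta(s)\le(1-s^2)_+$. Let $\vartheta$ be smooth and equal to $d$ near $\bG$, with $\vartheta/d$ between two positive constants. For any $\chi\in BV(\Omega;\{0,1\})$, set
\[
\theta=\chi-\bar\chi,\qquad\ft=1-\vn\cdot\vxi,\qquad E[\chi]=\sigma\int_\Gamma\ft+\int_\Omega\theta\vartheta.
\]
Then $\theta\vartheta\ge0$, and
\begin{equation}\label{coer}
|\vn-\vxi|^2+\vartheta^2+|(\vn-\vxi)\cdot\vxi|\ls\ft\ \text{ on }\Gamma,\qquad\|\theta\vartheta\|_2^2\ls E[\chi].
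\end{equation}
In the next three lemmas $E=E[\chi]$, and the constants are uniform in $t$. A smooth field is called \emph{tangent} if its normal component vanishes on $\bG$.

\begin{lemma}[Lipschitz approximation]\label{graph}
There is $h:\bG\to[-r_0,r_0]$ with $\operatorname{Lip}h\ls1$ such that
\[
\|h\|_{H^1(\bG)}^2+\|\chi-\chi_h\|_1+\Hd(\Gamma\setminus\Gamma_h)\ls E.
\]
Here $\Gamma_h$ is the normal graph of $h$, and $\chi_h$ is the indicator of the region on its positive side.
\end{lemma}
\begin{proof}
On almost every normal fiber of $\mathcal N$, the function $\chi$ jumps exactly at the points of $\Gamma$, and it jumps upward when $\vn\cdot\nabla d>0$ \cite[Theorem 3.108]{AFP}. Let $\mathfrak n$ be the image of $\ft\,\Hd\llcorner(\Gamma\cap\mathcal N)$ under $\pr$. By the area formula, the integral over $Y\subset\bG$ of the number of downward jumps is $O(\mathfrak n(Y))$. Jumps alternate, and $\ft\ge1/2$ where $\vn\cdot\nabla d<1/2$. Hence
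\begin{equation}\label{area}
\Hd(\Gamma\cap\pr^{-1}Y)\ls\Hd(Y)+\mathfrak n(Y).
\end{equation}

Call a fiber regular if it has exactly one jump, which is upward and has height in $(-r_0,r_0)$. Any other fiber has a downward jump or satisfies $\int\theta\vartheta\,\mathrm ds\ge c$. So the irregular fibers have measure $O(E)$. The function $h_1(y)=-\int\theta(y+s\bar\vn)\,\mathrm ds$ equals the jump height on regular fibers. By \eqref{area}, it is in $BV(\bG)$ with $|\nabla h_1|\ls\Hd+\mathfrak n$.

Let $Y_0$ be the set of Lebesgue points of $h_1$ with a regular fiber at which the maximal function of $\mathfrak n$ is at most $1$. Then $\Hd(\bG\setminus Y_0)\ls E$, and $h_1$ is $C$-Lipschitz on $Y_0$. Let $h$ be a truncated Lipschitz extension of $h_1|_{Y_0}$. Over $Y_0$, $\chi=\chi_h$ and $\Gamma=\Gamma_h$. The bounds on $\chi-\chi_h$ and $\Gamma\setminus\Gamma_h$ follow from \eqref{area}, since $E$ controls both quantities outside $\mathcal N$. On $Y_0$ we have $h^2\ls\int\theta\vartheta\,\mathrm ds$. There the tangent planes of $\Gamma$ and $\Gamma_h$ agree almost everywhere, so $|\nabla h|\ls|\vn\times\nabla d|\le|\vn-\vxi|$. This gives the $H^1$ bound.
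\end{proof}

Put $\|\zeta\|_*=(\|\zeta\|_2\|\zeta\|_{H^1})^{1/2}$. The one-dimensional Sobolev inequality on fibers gives
\begin{equation}\label{trace}
\|\zeta\|_{L^2(\Gamma_h)}\ls\Big\|\sup_{|s|\le r_0}|\zeta(\cdot+s\bar\vn)|\Big\|_{L^2(\bG)}\ls\|\zeta\|_*.
\end{equation}
Let $\Delta_j$, $j\ge0$, be the Littlewood--Paley blocks, and put $\|\zeta\|_{B^r}=\sup_j2^{jr}\|\Delta_j\zeta\|_2$. Note that $B^{-1/2}\subset H^{-1}$. Let $\mathbb P$ be the $L^2$ projection onto solenoidal fields, constants included.

\begin{lemma}\label{neg}
Let $\vtau$ be tangent, and let $k$ be a smooth function vanishing on $\bG$. Then
\[
\|\theta\|_{B^{-1/2}}+\|\vtau\cdot\nabla\theta\|_{B^{-1/2}}+\|\mathbb P(\theta\nabla k)\|_2\ls E^{1/2}.
\]
\end{lemma}
\begin{proof}
Write $\theta=(\chi-\chi_h)+(\chi_h-\bar\chi)$. Lemma~\ref{graph} and \eqref{trace} give $|\int\theta\zeta|\ls E^{1/2}\|\zeta\|_*$. Taking $\zeta=\Delta_j^2\theta$ proves the first bound.

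Next, $S=\vtau\cdot\nabla\theta$ is the measure $(\vtau\cdot\vn)\Hd\llcorner\Gamma$, and $|\vtau\cdot\vn|^2\ls\ft$ by \eqref{coer}. Splitting $\Gamma$ into $\Gamma\cap\Gamma_h$ and the rest gives
\[
|\langle S,\zeta\rangle|\ls E^{1/2}\|\zeta\|_*+E\|\zeta\|_\infty.
\]
Take $\zeta=\Delta_j^2S$. Since $\theta$ is bounded, $\|\zeta\|_\infty\ls2^j$. Thus $\|\Delta_jS\|_2^2\ls(2^jE)^{1/2}\|\Delta_jS\|_2+2^jE$, which is the second bound.

The components of $\curl(\theta\nabla k)$ are $(\nabla k\times\ve_i)\cdot\nabla\theta$, and $\nabla k\times\ve_i$ is tangent. The third bound follows from $\|\mathbb P\vy\|_2\ls\|\curl\vy\|_{H^{-1}}+|\int\vy|$.
\end{proof}

The next lemma is needed for the Muskat regime. Representing a solenoidal field by curves is in the spirit of Smirnov \cite{Sm}.

\begin{lemma}[Solenoidal fields in one phase]\label{loops}
Let $\vtau^\pm$ be tangent, with $\Div\vtau^\pm=0$ in $\Omega^\pm$. Put $\chi^+=\chi$ and $\chi^-=1-\chi$. There are solenoidal fields $\vpsi^\pm$ on $\Omega$ with
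\[
|\vpsi^\pm|\ls\chi^\pm,\qquad\|\vpsi^\pm-\chi^\pm\vtau^\pm\|_2^2\ls E.
\]
\end{lemma}
\begin{proof}
We treat the plus sign and write $\vtau=\vtau^+$.

\emph{Step 1: random loops.} Let $O$ be a component of $\Omega^+$. Cover it by finitely many open subsets $O_i$, each bi-Lipschitz to a convex set. Choose independent uniform random points in all nonempty sets $O_i\cap O_j$, including $O_1$ itself. Assign each $x\in O$ to one $O_i$ containing it. Join $x$ to the random point of $O_1$ along a fixed simple chain of overlaps, using images of straight segments. Call this path $P_x$.

Let $X_s$ be the flow of $\vtau$; it preserves $O$ and Lebesgue measure. Let $L_x$ be the loop formed by the orbit $(X_s(x))_{0\le s\le1}$, then $P_{X_1(x)}$, then $P_x$ reversed. For all bounded continuous $\vy$ and all $\zeta\ge0$,
\begin{equation}\label{loop}
\int_O\mathbb E\oint_{L_x}\vy\cdot\mathrm d\bm l\;\mathrm dx=\int_O\vtau\cdot\vy,\qquad\int_O\mathbb E\oint_{L_x}\zeta\,|\mathrm d\bm l|\;\mathrm dx\ls\int_O\zeta.
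\end{equation}
In the first identity the two connecting paths cancel on average. The second holds because a convex combination of two independent points with bounded densities has a uniformly bounded density.

\emph{Step 2: weighting the loops.} For smooth $z:O\to[0,1]$, define $\hat\vpsi$ by
\[
\int_\Omega\hat\vpsi\cdot\vy=\int_O\mathbb E\Big[\Big(\min_{L_x}z\Big)\oint_{L_x}\vy\cdot\mathrm d\bm l\Big]\mathrm dx.
\]
It is solenoidal on $\Omega$ because the loops are closed. We have $1-\min_{L_x}z\le1-z(x)+\oint_{L_x}|\nabla z|$. Hence \eqref{loop} gives
\[
|\hat\vpsi|\ls z\mathbf 1_O,\qquad\|\hat\vpsi-\vtau\|_{L^1(O)}\ls\|1-z\|_{BV(O)}.
\]
By strict approximation and weak-$*$ compactness, such a field exists for every $z\in BV(O;[0,1])$. We sum over the components of $\Omega^+$.

\emph{Step 3: moving the boundary.} With $h$ from Lemma~\ref{graph}, put
\[
\Phi(y+s\bar\vn)=y+\big(s+h(y)(1-|s|/(2r_0))_+\big)\bar\vn
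\]
in $\mathcal N$, and $\Phi=\mathrm{id}$ elsewhere. This map is uniformly bi-Lipschitz, sends $\Omega^+$ onto $\{\chi_h=1\}$, and satisfies $\|\Phi-\mathrm{id}\|_{H^1}^2\ls E$. For $z=\chi\circ\Phi$, Lemma~\ref{graph} gives $\|1-z\|_{BV(\Omega^+)}\ls E$. The bounded field of Step 2 therefore satisfies $\|\hat\vpsi-\bar\chi\vtau\|_2^2\ls E$. Its Piola transform $\vpsi^+=(\nabla\Phi\,\hat\vpsi/\det\nabla\Phi)\circ\Phi^{-1}$ is solenoidal and bounded by $C\chi$. It lies within $CE^{1/2}$ of $\chi_h\vtau$ in $L^2$, and hence of $\chi\vtau$.
\end{proof}

\subsection{The relative energy inequality}
Let $(\chi,\vu)$ be a limit from Theorem~\ref{A}. From now on $E(t)=E[\chi(t)]+\mathcal D(t)$. For a field $\vU$ that is smooth in space, define
\[
\mathcal Q(\vU)=\int_\Gamma\vn\cdot\big(\partial_t\vxi+(\vU\cdot\nabla)\vxi+((\vn-\vxi)\cdot\nabla)\vU\big).
\]
If $\Div\vU=0$, the transport equation and the identity $\int_\Gamma\vn\cdot\curl(\vU\times\vxi)=0$ give
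\[
-\frac{\mathrm d}{\mathrm dt}\int_\Gamma\vn\cdot\vxi-\int_\Gamma\vn\otimes\vn:\nabla\vU=\int_\Omega\chi(\vu-\vU)\cdot\nabla\Div\vxi-\mathcal Q(\vU).
\]

Let $\vb$ be a smooth field with $\vb\cdot\bar\vn=\vv\cdot\bar\vn$ on $\bG$, and put $D_t=\partial_t+\vb\cdot\nabla$. In $\mathcal N$, $D_td=\lambda_1d$ with $\lambda_1$ smooth. Consequently
\[
D_t\vxi+(\nabla\vb)^{\rm T}\vxi=\lambda_1\vxi+O(|\vartheta|),\qquad\vxi\cdot D_t\vxi=O(\vartheta^2),\qquad D_t\vartheta=O(|\vartheta|).
\]
By \eqref{coer}, the integrand of $\mathcal Q(\vb)$ is $(\vn-\vxi)\cdot(D_t\vxi+(\nabla\vb)^{\rm T}\vxi)+O(\ft)=O(\ft)$. Also, $\bar\chi\nabla\vartheta$ is a gradient. Hence
\begin{equation}\label{Qb}
|\mathcal Q(\vb)|\ls E,\qquad\frac{\mathrm d}{\mathrm dt}\int_\Omega\theta\vartheta=\int_\Omega\theta(\vu-\vb)\cdot\nabla\vartheta+O(E).
\end{equation}
Combine these identities with \eqref{mom} for $\vpsi=\vU$ and with the strengthened form of \eqref{limen}. With $\vz=\vu-\vU$ and well-prepared data, we get for almost every $t$
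\begin{equation}\label{rel}
\begin{aligned}
&\frac\iota2\|\vz(t)\|_2^2+E(t)+c_1(1-\iota)\Lambda(t)\\
&\quad\le\frac\iota2\|\vu^0-\vU(0)\|_2^2+\int_0^t\Big(C(1+\|\nabla\vU\|_\infty)E-\sigma\mathcal Q(\vU)+\int_\Omega\theta(\vu-\vb)\cdot\nabla\vartheta\Big)\\
&\qquad+\int_0^t\Big(\int_\Omega\big(\vF+\sigma\chi\nabla\Div\vxi-\iota(\partial_t\vU+\vu\cdot\nabla\vU)\big)\cdot\vz-\fa_\chi(\vu,\vz)\Big).
\end{aligned}
\end{equation}

\subsection{The Brinkman and Navier--Stokes regimes}
Let $\alpha\ge3$. Then $\vv$ is Lipschitz, and $\vk=\vv^+-\vv^-$ vanishes on $\bG$. For small $\ell>0$, put $L=|\log\ell|$ and choose
\[
\vb=\vv^+,\qquad\vw=\mathbb P\Delta^{-1}\Div(\theta\nabla\vk),\qquad\vU=J_\ell(\vv+\vw).
\]
The field $\vU$ is admissible in \eqref{mom}, since $\partial_t\theta\in L^\infty_tH^{-1}_x$.

\begin{lemma}\label{comp}
For almost every $t$, $\|\vU\|_{W^{1,\infty}}\ls L$ and
\begin{align}
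\|\vU-\vv\|_2^2+\|\nabla\vU-\nabla\vv-\theta\nabla\vk\|_2^2&\ls E+\ell,\label{Ua}\\
\|\partial_t\vU+\vu\cdot\nabla\vU-\partial_t\vv-\vv\cdot\nabla\vv\|_2&\ls L\|\vu-\vv\|_2+(E+\ell)^{1/2},\label{Ub}\\
|\mathcal Q(\vU)|&\ls L(E+\ell).\label{Uc}
\end{align}
\end{lemma}
\begin{proof}
The maps $\mathcal P_\ell:\theta\mapsto J_\ell\vw$ form a bounded family of pseudodifferential operators of order $-1$. So do their commutators with $\partial_t$ and with smooth vector fields. These operators gain one derivative in the scale $H^r$ \cite{Tay}, and by interpolation in the scale $B^r$. The dyadic blocks of $\nabla\vw$ are uniformly bounded because $\theta\in L^\infty$. This gives $\|\vU\|_{W^{1,\infty}}\ls L$.

For $w_i'=\Delta^{-1}\Div(\theta\nabla k_i)$ we have $\nabla w_i'=\theta\nabla k_i-\mathbb P(\theta\nabla k_i)$. Moreover $|\Div\vk|\ls|\vartheta|$. By Lemma~\ref{neg} and \eqref{coer}, both $\nabla\vw'-\theta\nabla\vk$ and $\Div\vw'$ are $O(E^{1/2})$ in $L^2$. Hence so is $\nabla\vw-\theta\nabla\vk$. Also $\|\vw\|_2\ls\|\theta\|_{H^{-1}}\ls E^{1/2}$. The functions $\theta\nabla\vk$, $\nabla\vv$ and $\partial_t\vv$ are bounded in $BV\cap L^\infty$, so mollification changes them by $O(\ell^{1/2})$ in $L^2$. This proves \eqref{Ua}.

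The expression in \eqref{Ub} equals
\[
(\vu-\vv)\cdot\nabla\vU+(\partial_t+\vv\cdot\nabla)(J_\ell\vv-\vv)+(\vv-\vb)\cdot\nabla J_\ell\vw+D_t\mathcal P_\ell\theta.
\]
The first three terms are covered by the preceding bounds and $|\vv-\vb|\ls|\vartheta|$. For the last, commute $D_t$ with $\mathcal P_\ell$ and use
\[
D_t\theta=-\Div\big(\chi(\vu-\vv)+\theta(\vv-\vb)\big)-\theta\Div\vb.
\]
The $H^{-1}$ norm of this distribution is $O(\|\vu-\vv\|_2+E^{1/2})$.

For \eqref{Uc}, put $\vy=\vU-\vb$ and $\vtau_i=\ve_i-\xi_i\vxi$. The $\vtau_i$ are tangent, and $\vn-\vxi=\sum_i(\vn-\vxi)_i\vtau_i+O(\ft)$. Also $|\vn\cdot(\vy\cdot\nabla)\vxi|\ls\ft^{1/2}|\vy|$. By \eqref{Qb} and Lemma~\ref{graph},
\[
|\mathcal Q(\vU)|\ls LE+E^{1/2}\Big(\|\vy\|_{L^2(\Gamma\cap\Gamma_h)}+\sum_i\|\vtau_i\cdot\nabla\vy\|_{L^2(\Gamma\cap\Gamma_h)}\Big).
\]
Since $\vv-\vb=-(1-\bar\chi)\vk$, the field $J_\ell\vv-\vb$ and its $\vtau_i$-derivatives are $O(|\vartheta|+\ell)$. Their contribution is $O(E+\ell)$. Now let $\zeta$ be $J_\ell\vw$ or $\vtau_i\cdot\nabla J_\ell\vw$. Lemma~\ref{neg} and the commutator bound give $\|\zeta\|_{B^{1/2}}\ls E^{1/2}$. In addition $\|\zeta\|_{H^1}\ls\ell^{-2}\|\vw\|_2\ls\ell^{-2}E^{1/2}$. Applying \eqref{trace} to each block gives
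\[
\|\zeta\|_{L^2(\Gamma_h)}\ls E^{1/2}\sum_j\min\{1,2^{-j/2}\ell^{-2}\}\ls LE^{1/2}.\qedhere
\]
\end{proof}

The classical solution satisfies
\[
\int_\Omega\big(\vf+(2\bar\chi-1)\vg+\sigma\bar\chi\nabla\Div\vxi-\partial_t\vv-\vv\cdot\nabla\vv\big)\cdot\vz-\fa_{\bar\chi}(\vv,\vz)=0.
\]
Subtract this from the last line of \eqref{rel}, and write $\fa_\chi(\vu,\vz)=\fa_\chi(\vz,\vz)+\fa_\chi(\vU,\vz)$. The inertial difference is bounded by \eqref{Ub}. By \eqref{Ua} and $\Div\vz=0$, the other differences equal, up to $O((E+\ell)^{1/2}\|\vz\|_{H^1})$,
\[
\int_\Omega\theta\big(2\vg+\sigma\nabla\Div\vxi-(\nu_+-\nu_-)\B\vv\big)\cdot\vz-\int_\Omega\theta\,\mathsf S:\nabla\vz,
\]
where
\[
\mathsf S=2\nu_+D\vv^+-2\nu_-D\vv^--(p^+-p^-+\sigma\Div\vxi)\mathsf I.
\]
The stress condition in \eqref{limit} says that the rows of $\mathsf S$ are tangent. By Lemma~\ref{neg}, both integrals are therefore $O(E^{1/2}\|\vz\|_{H^1})$. The same lemma gives $\int\theta(\vu-\vb)\cdot\nabla\vartheta\ls E^{1/2}\|\vu-\vv\|_2+E$.

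Absorb $\|\nabla\vz\|_2^2$ into $\fa_\chi(\vz,\vz)$. Then $E_\ell=\|\vz\|_2^2+E$ satisfies
\[
E_\ell(t)\le C\ell+C|\log\ell|\int_0^t(E_\ell+\ell).
\]
Suppose that $E=0$ and $\vu=\vv$ almost everywhere on $(0,t_0)$; this is vacuous for $t_0=0$. Then $E_\ell\ls\ell^2$ there, and Gronwall's lemma gives $E_\ell(t)\ls|\log\ell|\,\ell^{1-C(t-t_0)}$ for $t>t_0$. Letting $\ell\to0$ extends the property to $(0,t_0+1/C)$. Finitely many steps prove Theorem~\ref{Bthm} for $\alpha\ge3$.

\subsection{The Muskat regime}
Let $2<\alpha<3$. We first choose $\vb$ to be solenoidal. The field $\vv-\int_\Omega\vv$ is a curl, so its flux through each component of $\bG$ vanishes. Solve $\Delta_\bG b_0=(\vv-\int_\Omega\vv)\cdot\bar\vn$, extend $\bm A=\bar\vn\times\nabla_\bG b_0$ smoothly, and put $\vb=\int_\Omega\vv+\curl\bm A$. We use $\vU=\vb$ in \eqref{rel}.

Set $\tilde\vv=\chi^+\vv^++\chi^-\vv^-$ and $\tilde{\bm p}=\chi^+\nabla p^++\chi^-\nabla p^-$. The function $k=p^+-p^-+\sigma\Div\vxi$ vanishes on $\bG$. By \eqref{limit},
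\begin{equation}\label{darcy}
\vF=\nu(\phi)\B\tilde\vv+\tilde{\bm p}+O(|\theta\vartheta|),\qquad\tilde{\bm p}+\sigma\chi\nabla\Div\vxi=\nabla(p^-+\bar\chi k)+\theta\nabla k.
\end{equation}

Apply Lemma~\ref{loops} with $\vtau^\pm=\vv^\pm-\vb$. The fields $\vpsi^\pm$ are orthogonal to $\theta\nabla(k+\vartheta)$, because $\chi\vpsi^\pm$ is solenoidal and $\bar\chi\nabla(k+\vartheta)$ is a gradient. Hence Lemma~\ref{neg} gives
\begin{align*}
\int_\Omega\theta\nabla(k+\vartheta)\cdot(\vu-\vb)&=\int_\Omega\mathbb P\big(\theta\nabla(k+\vartheta)\big)\cdot(\vu-\vb-\vpsi^+-\vpsi^-)\\
&\ls E^{1/2}\|\vu-\tilde\vv\|_2+E.
\end{align*}
By \eqref{Lam}, $W(t):=\Lambda(t)+\int_0^t\|\vu-\tilde\vv\|_2^2=\lim\int_0^t\|\vu_\eps-\tilde\vv\|_2^2$. From \eqref{rel} and \eqref{darcy} we obtain
\begin{equation}\label{mus}
E(t)+cW(t)\le C\int_0^tE+|X(t)|,\qquad X(t)=\int_0^t\!\!\int_\Omega\nu(\phi)\B(\vu-\tilde\vv)\cdot(\tilde\vv-\vb).
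\end{equation}
The field $\tilde\vv-\vb$ is discontinuous and not small. To estimate $X$ we return to the microscopic equation.

\begin{lemma}\label{X}
$|X(t)|\ls W(t)^{1/2}\big(\int_0^tE\big)^{1/2}+\int_0^tE$.
\end{lemma}
\begin{proof}
Since $\kappa<(3-\alpha)/4$, we can choose $\lambda=\lambda_\eps$ with $\omega^{1/4}\ll\lambda\ll m$. Divide $(0,t)$ into intervals $I_j$ with lengths in $[\lambda^4/2,\lambda^4]$.

\emph{Step 1: the test field.} Let $Z_\eps=|\nabla\Psi_\eps|(\Omega)-\int\vxi\cdot\nabla\Psi_\eps$. It is bounded, and $\limsup\int_0^tZ_\eps\le\int_0^tE$ by \eqref{BV}. By the coarea formula, there are $t_j\in I_j$ and $|s_j|<1/2$ such that $\chi_j=\mathbf 1_{\{\phi_\eps(t_j)>s_j\}}$ satisfies
\[
\int_{\Gamma_j}(1-\vn_j\cdot\vxi(t_j))\ls\fint_{I_j}Z_\eps.
\]
In particular, the $\chi_j$ have bounded perimeter. By \eqref{bounds} and \eqref{holder}, $\|\phi_\eps-(2\chi_j-1)\|_2^2\ls\lambda$ on $I_j$. Hence $\limsup\sum_j|I_j|E[\chi_j]\ls\int_0^tE$, where $E[\chi_j]$ is computed at time $t_j$.

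Let $\vpsi_j^\pm$ be given by Lemma~\ref{loops} for $\chi_j$ and $\vtau^\pm(t_j)$. On $I_j$, put $\vpsi_\eps^\pm=J_\lambda\vpsi_j^\pm$ and $\vpsi_\eps=\vpsi_\eps^++\vpsi_\eps^-$. These fields are bounded and solenoidal, with gradients $O(1/\lambda)$. Thus they satisfy \eqref{adm}. Moreover
\begin{equation}\label{test}
\|(\phi_\eps\mp1)\vpsi_\eps^\pm\|_2^2\ls\lambda,\qquad\limsup_{\eps\to0}\int_0^t\|\vpsi_\eps-(\tilde\vv-\vb)\|_2^2\ls\int_0^tE.
\end{equation}
The first bound uses $|\vpsi_\eps^\pm|\ls J_\lambda\chi_j^\pm$ and the perimeter bound. The second uses Lemma~\ref{loops} and $\max_j\sup_{I_j}\|\chi_j-\chi\|_2\to0$.

\emph{Step 2: the microscopic equation.} Test the momentum equation on each $I_j$ with $\Ce\vpsi_\eps$, and sum over $j$. The endpoint terms total $O(\omega\lambda^{-4})$. Convection is $O(\omega^{3/2})$, and $\int_0^t\fa_\eps(\vu_\eps,\vpsi_\eps)=O(\omega^{1/2}/\lambda)$. All three tend to zero. By \eqref{test}, \eqref{rem} and $\delta+(a/\eps)^2\ls\lambda$,
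\[
\Big|\int_\Oe\phi_\eps\nabla\mu_\eps\cdot\Ce\vpsi_\eps^\pm\Big|=\Big|\int_\Oe(\phi_\eps\mp1)\nabla\mu_\eps\cdot\Ce\vpsi_\eps^\pm\Big|\ls\lambda^{1/2}\|\nabla\mu_\eps\|_2.
\]
The time integral of this term is $O((\lambda/m)^{1/2})=o(1)$. Proposition~\ref{cap} now gives $\int_0^t\!\int_\Omega(\nu(\phi)\B\vu_\eps-\vF)\cdot\vpsi_\eps\to0$. Also $\int_0^t\!\int_\Omega\tilde{\bm p}\cdot\vpsi_\eps^\pm\to0$, by the first bound in \eqref{test} and $\int\nabla p^\pm\cdot\vpsi_\eps^\pm=0$.

\emph{Step 3: conclusion.} Put $\bm Y_\eps=\nu(\phi)\B\vu_\eps-\vF+\tilde{\bm p}$. By \eqref{darcy}, $\bm Y_\eps=\nu(\phi)\B(\vu_\eps-\tilde\vv)+O(|\theta\vartheta|)$. Step 2 gives
\[
X(t)=\lim_{\eps\to0}\int_0^t\!\!\int_\Omega\bm Y_\eps\cdot(\tilde\vv-\vb-\vpsi_\eps)+O\Big(\int_0^tE\Big).
\]
Apply Cauchy--Schwarz and \eqref{test}.
\end{proof}

Lemma~\ref{X} and \eqref{mus} give $E(t)+W(t)\ls\int_0^tE$ for almost every $t$. Hence $E=0$ almost everywhere, and $W=0$ on $[0,T)$. Thus $\chi=\bar\chi$, $\mathcal D=0$, and $\vu_\eps\to\vv$ strongly on $(0,T')\times\Omega$ for all $T'<T$. This completes the proof of Theorem~\ref{Bthm}.\hfill$\square$

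\section{Pinning below the capillary threshold}\label{s7}
We prove Theorem~\ref{C} by constructing local minimizers, following the method of Kohn and Sternberg \cite{KS}. Let $G=\cos(2\pi x_3)$, and let $r$ be the radius of the obstacles. Since $1<\alpha<2$,
\begin{equation}\label{scales}
\eps^2|\log\eps|\ll r\ll\eps.
\end{equation}
We work with functions that are $\eps$-periodic in $y=(x_1,x_2)$. They live on the column $\mathcal O$ obtained from $(\R^2/\eps\mathbb Z^2)\times\mathbb T$ by removing the balls. Let $D_r=\{|y|<r\}$, and let $I\subset\mathbb T$ be the set of heights at distance more than $r$ from $\eps\mathbb Z$. For $\chi\in L^1(\mathcal O)$, put
\[
h(y)=\int_I|\chi-\chi^0|(y,x_3)\,\mathrm dx_3.
\]
For indicator functions, let $\mathcal J(\chi)=\sigma|\nabla\chi|(\mathcal O)+2\int_{\mathcal O}G\chi$.

\begin{lemma}\label{pin}
Let $\chi\in BV(\mathcal O;\{0,1\})$ satisfy $\fint_{D_r}h\le r$ and $\mathcal J(\chi)\le\mathcal J(\chi^0)$. Then, uniformly in $\chi$ as $\eps\to0$,
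\[
\fint_{D_r}h=o(r),\qquad V:=\int_{\mathcal O}|\chi-\chi^0|=o(r^2).
\]
\end{lemma}
\begin{proof}
For $|y|>r$, let $N(y)$ be the number of jumps of $\chi$ on the vertical circle over $y$. Define the excess
\[
X=\Hd(\Gamma\cap\{|y|\le r\})+\int_{\Gamma\cap\{|y|>r\}}(1-|n_3|)+\int_{|y|>r}(N-2)_+.
\]
By slicing, $|\nabla\chi|(\mathcal O)=X+\int_{|y|>r}\min\{N,2\}$. The number $N$ is even, and $N(y)=0$ forces $h(y)\ge1/4$. Hence $|\nabla\chi|(\mathcal O)\ge X+|\nabla\chi^0|(\mathcal O)-8V$. The hypothesis on $\mathcal J$ gives $X\ls V$.

Conversely, the measure $|\nabla h|$ is dominated by the projection of $|\vn_y|\Hd\llcorner\Gamma$. Poincar\'e's inequality on dyadic discs gives
\[
\Big|\fint h-\fint_{D_r}h\Big|\ls\int_\Gamma\frac{|\vn_y|}{r+|y|}\ls(X|\log\eps|)^{1/2}+\frac Xr.
\]
For the last step, the part of $\Gamma$ where $|y|\le r$ or $|n_3|<1/2$ has area at most $2X$. On the rest use Cauchy--Schwarz, with $\int|\vn_y|^2\le2X$ and $\int_{|y|>r}N(r+|y|)^{-2}\ls|\log\eps|+X/r^2$.

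For $|y|>r$, the set $\{\chi\ne\chi^0\}$ meets the vertical circle in at most $N+2$ intervals. Each such interval $J$ satisfies $|J|\le2|J\cap I|+8r$. The set $D_r\times(\mathbb T\setminus I)$ has volume $O(r^3/\eps)$. Therefore
\[
V\ls\eps^2\Big(r+(X|\log\eps|)^{1/2}+\frac Xr\Big)+rX+\frac{r^3}\eps=o(1)(r^2+X)
\]
by \eqref{scales}. Together with $X\ls V$, this gives $X+V=o(r^2)$.

Finally, divide $D_r\times I$ into cylinders with heights between $2r$ and $4r$. On each of them $\chi^0$ is constant. Since $\int_{D_r}h\le\pi r^3$, the set $\{\chi\ne\chi^0\}$ fills at most half of each cylinder. The relative isoperimetric inequality gives $\int_{D_r}h\ls rX=o(r^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Fix a small $\eps$. Minimize $\int_{\mathcal O}(e+G\phi)$ over $\phi\in H^1(\mathcal O)$ under the constraint $\fint_{D_r}h\le r$, where $h$ is computed from $(1+\phi)/2$. A minimizer exists by the direct method.

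By the Modica--Mortola theorem \cite{Mo2}, as $\delta\to0$ these functionals are equicoercive in $L^1(\mathcal O)$ and $\Gamma$-converge to $\mathcal J$ plus a constant. The constraint functional is continuous in $L^1$, so a recovery sequence for $\chi^0$ is eventually admissible. Hence every limit of minimizers satisfies the hypotheses of Lemma~\ref{pin}.

It follows that for $\delta\le\delta_0(\eps)$ the constraint is inactive. The periodic extension $\phi_\eps$ of the minimizer then solves
\[
-\delta\Delta\phi_\eps+\delta^{-1}F'(\phi_\eps)=-G\ \text{ in }\Oe,\qquad\partial_{\vn}\phi_\eps=0\ \text{ on }\partial\Oe.
\]
Thus $\nabla\mu_\eps=\vg$, and $(0,\phi_\eps,-G)$ is a stationary finite-energy weak solution for every $m$.

There are $\eps^{-2}$ columns. After decreasing $\delta_0(\eps)$, Lemma~\ref{pin} and the convergence of the minima give $\phi_\eps\to2\chi^0-1$ in $L^1(\Omega)$ and $\mathcal E_\eps\le2\sigma+o(1)$. The $L^4$ bound upgrades the convergence to $L^2$. Integrating $|\partial_3\Psi(\phi_\eps)|\le e$ along the vertical circles that miss the obstacles gives $\liminf\mathcal E_\eps\ge2\sigma$.

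If $(\chi^0,0)$ were a dissipative solution, then \eqref{mom} with $\vpsi=\ve_3$ would give
\[
0=\int_\Omega(2\chi^0-1)\,\vg\cdot\ve_3=2\big(G|_{x_3=0}-G|_{x_3=1/2}\big)=4,
\]
a contradiction.
\end{proof}

\end{document}
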